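# The Miura map preserves leading terms: a short proof of injectivity for W-superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Nakatsuka's theorem that the Miura map of an affine W-superalgebra is injective, for every level, even nilpotent element and good grading. We filter the reduced BRST complex by PBW degree, counting the currents of $\mathfrak g_0$ twice. The leading part of the differential then depends on neither the level nor the nilpotent element. One coefficient of the cocycle equation shows that the leading term of a cocycle contains no current that the Miura map kills.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional simple complex Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\cdot|\cdot)$. Let $f$ be a nonzero even nilpotent element, and let
$$\Gamma:\ \mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$$
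be a good grading for $f$. Thus $f\in\mathfrak g_{-1}$, and $\operatorname{ad}f:\mathfrak g_j\to\mathfrak g_{j-1}$ is injective for $j\ge\frac12$ and surjective for $j\le\frac12$. As always in Drinfeld–Sokolov reduction, $(\mathfrak g_i|\mathfrak g_j)=0$ unless $i+j=0$. Let $\mathcal W^k(\mathfrak g,f;\Gamma)$ be the associated W-superalgebra of level $k$ [KRW, KW].

**Theorem 1** (Nakatsuka [N, Theorem 2.1]). *For every $k\in\mathbb C$, the Miura map*
$$\mu:\mathcal W^k(\mathfrak g,f;\Gamma)\longrightarrow V^{\tau_k}(\mathfrak g_0)\otimes\Phi(\mathfrak g_{1/2})$$
*is injective.*

### Previous proofs

The map was constructed by de Boer and Tjin [BT] for $\mathfrak{sl}_n$ with arbitrary $f$, and by Kac and Wakimoto [KW] in general.

For Lie algebras and principal $f$, injectivity at all levels is due to Frenkel [F] and Arakawa [A, Theorem 5.17]. Genra observed that the same proof applies to every $f$ [G1, Lemma 5.3]. For Lie algebras, injectivity also follows from the explicit description of classical W-algebras by De Sole, Kac and Valeri [DKV, Corollary 8.2].

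For Lie superalgebras, Genra [G1] proved injectivity at generic level, and Nakatsuka [N] proved it at every level. Nakatsuka's is the only proof of the full statement that I know, and it remains the reference in recent work such as [KMP].

The proof in [N] follows [A]. It passes to the associated graded for Li's filtration and identifies $\operatorname{gr}\mathcal W^k$ with the functions on the arc space of the Slodowy slice $\mathcal S_f$. This uses:

- unipotent algebraic supergroups and a vanishing theorem for their Lie superalgebra cohomology;
- the decomposition $\mathcal S_f\times G_+\cong f+\mathfrak g_{\ge-1/2}$ and its arc space version;
- a spectral sequence, and the Kac–Wakimoto theorem on strong generators.

Injectivity is then deduced from a dominance argument in finite dimensions.

### What is new

We use none of these ingredients. In particular, we neither need nor reprove the description of $\operatorname{gr}\mathcal W^k$ by arc spaces. We work directly with the formulas that define $\mu$, using only the PBW theorem and linear algebra. The argument is the same for Lie algebras and Lie superalgebras, and for critical and noncritical levels.

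The new ingredient is the choice of filtration. It gives a sharper statement, Theorem 2 below: *every nonzero $w\in\mathcal W^k$ has the same leading term as $\mu(w)$.* The proof does not use goodness or simplicity. It needs only the following condition.

> $(*)$ There is an even element $h\in\mathfrak g_0$ such that $\operatorname{ad}h$ is invertible on $\mathfrak g_{>0}$.

In the definition of [KRW, KW], the grading is the eigenspace decomposition of $\operatorname{ad}x$ for an even $x\in\mathfrak g$, so $(*)$ holds with $h=x$. For that definition, Section 3 is the entire proof. The statement in [N] does not explicitly require the grading to be inner, so Section 4 checks $(*)$ for non-inner gradings too.

Two ideas come from earlier work. Filtering the complex to isolate part of the differential is standard [BT, KW, G1]. The invertibility of $\operatorname{ad}h$ is also the linear algebra behind the dominance arguments of [A, G2]. Here it is applied to a single cocycle, so no structure theory of $\mathcal W^k$ is required.

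## 2. The definition of the Miura map

This section recalls the standard construction from [KW, §§1, 2, 4].

Fix bases $\{e_\alpha\}$ of $\mathfrak g_{>0}$, $\{v_\gamma\}$ of $\mathfrak g_0$ and $\{y_\beta\}$ of $\mathfrak g_{<0}$, homogeneous for parity and for $\Gamma$. Let $p(\alpha)$ be the parity of $e_\alpha$. For $u\in\mathfrak g$, write $u_0$ and $u_{\le0}$ for its components in $\mathfrak g_0$ and $\mathfrak g_{\le0}$. Let $c^\alpha_\beta(u)$ be the coefficient of $e_\alpha$ in $[u,e_\beta]$.

The BRST complex is $V^k(\mathfrak g)\otimes\Phi(\mathfrak g_{1/2})\otimes F_{\rm ch}$. The neutral fermion algebra $\Phi(\mathfrak g_{1/2})$ has a generator $\Phi_\alpha$ of parity $p(\alpha)$ for each $e_\alpha\in\mathfrak g_{1/2}$. We set $\Phi_\alpha=0$ for other $\alpha$. The ghost system $F_{\rm ch}$ has generators $\varphi_\alpha,\varphi^\alpha$ of parity $p(\alpha)+1$, with $[\varphi_\alpha{}_\lambda\varphi^\beta]=\delta_{\alpha\beta}$. The differential is the odd derivation $Q=d_{(0)}$, where
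$$d=\sum_\alpha :\!\big((-1)^{p(\alpha)}e_\alpha+\Phi_\alpha+(f|e_\alpha)\big)\varphi^\alpha\!:\;-\;\frac12\sum_{\alpha,\beta,\gamma}(-1)^{p(\alpha)p(\gamma)}c^\gamma_\beta(e_\alpha):\!\varphi_\gamma\varphi^\alpha\varphi^\beta\!:.$$

Put
$$J^u=u+\sum_{\alpha,\beta}(-1)^{p(\alpha)}c^\alpha_\beta(u):\!\varphi_\alpha\varphi^\beta\!:,\qquad Y_\beta=J^{y_\beta}.$$
The reduced complex $C$ is the vertex subalgebra generated by
$$J^{v_\gamma},\qquad Y_\beta,\qquad \Phi_\alpha\ \ (e_\alpha\in\mathfrak g_{1/2}),\qquad \varphi^\alpha .$$
We call these elements the *generators*. For $a\in C$ and $n\ge0$, write $a[n]=a_{(-n-1)}$. We use two standard facts.

**(A) Brackets and PBW basis** [KW, (2.5) and §4]. Up to skew-symmetry, the only nonzero $\lambda$-brackets among the generators are
$$[J^u{}_\lambda J^v]=J^{[u,v]}+\tau_k(u,v)\lambda,\qquad [\Phi_\alpha{}_\lambda\Phi_\beta]=(f|[e_\alpha,e_\beta]),\qquad [J^u{}_\lambda\varphi^\alpha]\in\sum_\beta\mathbb C\varphi^\beta .$$
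Here $u,v\in\mathfrak g_{\le0}$ and
$$\tau_k(u,v)=k(u|v)+\tfrac12\kappa_{\mathfrak g}(u,v)-\tfrac12\kappa_{\mathfrak g_0}(u_0,v_0),$$
where $\kappa$ denotes the Killing form. The ordered monomials $a_1[n_1]\cdots a_r[n_r]|0\rangle$ in the generators, with no odd factor repeated, form a basis of $C$.

**(B) The differential** [KW, (2.6), (4.3), (4.4)]. The operator $Q$ preserves $C$. Each $Q\Phi_\alpha$ is a linear combination of the $\varphi^\beta$. For $u\in\mathfrak g_{\le0}$,
$$QJ^u=\sum_\alpha(-1)^{p(\alpha)}:\!\varphi^\alpha J^{[e_\alpha,u]_{\le0}}\!:\;+\;\big(\text{a linear combination of the }:\!\varphi^\alpha\Phi_\beta\!:,\ \varphi^\alpha,\ \partial\varphi^\alpha\big).$$
The coefficients in the last term, which contain all the dependence on $k$ and $f$, will not matter.

Let $C^0$ be the span of the monomials containing no $\varphi^\alpha$. Then
$$C^0=V^{\tau_k}(\mathfrak g_{\le0})\otimes\Phi(\mathfrak g_{1/2}).$$
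The projection $\mathfrak g_{\le0}\to\mathfrak g_0$ induces a homomorphism
$$\pi:C^0\to V^{\tau_k}(\mathfrak g_0)\otimes\Phi(\mathfrak g_{1/2}).$$
It kills every ordered monomial containing some $Y_\beta[n]$. It maps the remaining ordered monomials bijectively onto the PBW basis of the target, and we identify the target with their span.

To define the Miura map, one realizes the W-superalgebra as
$$\mathcal W^k(\mathfrak g,f;\Gamma)=H^0(C,Q)=\{w\in C^0: Qw=0\},$$
as in [KW, §4]. Then $\mu$ is, by definition, the restriction of $\pi$ to this subspace.

## 3. The proof

Assign degrees to the generators by
$$\deg J^{v_\gamma}=2,\qquad \deg Y_\beta=\deg\Phi_\alpha=\deg\varphi^\alpha=1 .$$
The degree of a monomial $a_1[n_1]\cdots a_r[n_r]|0\rangle$ is $\sum_i\deg a_i$, regardless of the $n_i$.

Expand a nonzero $w\in C$ in the PBW basis. Its *leading term* is the part of highest degree, regarded as an element of the polynomial superalgebra $S$ in supercommuting variables $a[n]$, where $a$ is a generator and $n\ge0$.

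**Theorem 2.** *Assume $(*)$. If $w\in C^0$ is nonzero and $Qw=0$, then the leading term of $w$ involves none of the variables $Y_\beta[n]$. Consequently $\mu(w)$ is nonzero and has the same leading term as $w$.*

**Proof.**

*Step 1: the filtration.* Let $F_p\subset C$ be the span of all monomials, ordered or not, of degree at most $p$.

For generators $a$ and $b$, the supercommutator of a mode of $a$ with a mode of $b$ is a linear combination of the identity and of modes of generators of degree less than $\deg a+\deg b$. This follows from (A). Indeed, it is automatic if $\deg a+\deg b\ge3$. If $\deg a=\deg b=1$, no $J^{v_\gamma}$ occurs, because $[\mathfrak g_{<0},\mathfrak g_{<0}]\subset\mathfrak g_{<0}$.

Reordering a monomial therefore changes it only by the usual sign and by terms of lower degree. Hence the ordered monomials of degree at most $p$ form a basis of $F_p$, and $\bigoplus_pF_p/F_{p-1}=S$. Moreover, for each generator $a$:

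1. the operator $a[n]$ maps $F_p$ to $F_{p+\deg a}$ and induces multiplication by the variable $a[n]$;
2. for $m\ge0$, the operator $a_{(m)}$ maps $F_p$ to $F_{p+\deg a-1}$.

Property 2 follows by induction on the length of a monomial: commute $a_{(m)}$ to the right and use $a_{(m)}|0\rangle=0$.

For generators $a$ and $b$, the definition of the normally ordered product gives
$$(:\!ab\!:)[n]=\sum_{i+j=n}a[i]\,b[j]\;+\;\big(\text{products of a mode of $a$ and a mode of $b$, one with index}\ge0\big).$$
By properties 1 and 2, this operator maps $F_p$ to $F_{p+\deg a+\deg b}$ and induces multiplication by $\sum_{i+j=n}a[i]\,b[j]$.

*Step 2: the leading part of $Q$.* On a monomial, $Q$ acts by the Leibniz rule, since $[Q,a[n]]=(Qa)[n]$ and $Q|0\rangle=0$.

Let $a$ be a generator of $C^0$. By (B), every term of $Qa$ has degree at most $2$, hence at most $\deg a+1$, with one exception. When $a=Y_\beta$, there is the part
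$$\sum_\alpha(-1)^{p(\alpha)}:\!\varphi^\alpha M_{\alpha\beta}\!:,\qquad\text{where } M_{\alpha\beta}=J^{[e_\alpha,y_\beta]_0},$$
which has degree $3=\deg Y_\beta+2$.

By Step 1, $Q$ therefore maps $F_p\cap C^0$ into $F_{p+2}$. The induced map on the associated graded is the odd derivation
$$\delta=\sum_{\alpha,\beta}\ \sum_{i,j\ge0}(-1)^{p(\alpha)}\,\varphi^\alpha[i]\;M_{\alpha\beta}[j]\;\frac{\partial}{\partial Y_\beta[i+j]},$$
where the partial derivatives are left derivatives. Since $Qw=0$, the leading term $P$ of $w$ satisfies $\delta P=0$.

*Step 3: one coefficient of $\delta P$.* Suppose that $P$ involves some $Y_\beta[n]$, and let $N$ be the largest such $n$. The polynomials
$$P_\beta=\frac{\partial P}{\partial Y_\beta[N]}$$
are then not all zero.

The polynomial $P$ contains no ghost variables, so we may take the coefficient of $\varphi^\alpha[N]$ in $\delta P=0$. By maximality of $N$, only $j=0$ contributes. Thus
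$$\sum_\beta M_{\alpha\beta}[0]\,P_\beta=0\qquad\text{for all }\alpha. \tag{1}$$

Take $h$ as in $(*)$. Let $\sigma$ be the automorphism of $S$ given by
$$J^v[0]\mapsto J^v[0]+(h|v)\qquad(v\in\mathfrak g_0),$$
with all other variables fixed. It is well defined because $(h|v)=0$ for odd $v$. Applying $\sigma$ to (1) gives
$$\sum_\beta\big(B_{\alpha\beta}+M_{\alpha\beta}[0]\big)\,\sigma(P_\beta)=0\qquad\text{for all }\alpha, \tag{2}$$
where
$$B_{\alpha\beta}=(h\,|\,[e_\alpha,y_\beta]_0)=(h\,|\,[e_\alpha,y_\beta])=([h,e_\alpha]\,|\,y_\beta).$$
The complex matrix $B$ is invertible, because $\operatorname{ad}h$ is invertible on $\mathfrak g_{>0}$ and the form pairs $\mathfrak g_{>0}$ perfectly with $\mathfrak g_{<0}$.

Let $r$ be the least number of factors in a monomial occurring in any $\sigma(P_\beta)$. Let $R_\beta$ be the part of $\sigma(P_\beta)$ consisting of monomials with exactly $r$ factors. The $R_\beta$ are not all zero. Each $M_{\alpha\beta}[0]$ is a linear form in the variables, so the part of (2) with exactly $r$ factors is
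$$\sum_\beta B_{\alpha\beta}R_\beta=0\qquad\text{for all }\alpha.$$
This contradicts the invertibility of $B$.

Hence $P$ involves no $Y_\beta[n]$. The map $\pi$ deletes only the PBW monomials that contain such a factor, so it leaves the highest-degree part of $w$ unchanged. Thus $\mu(w)=\pi(w)$ has leading term $P\ne0$. ∎

**Proof of Theorem 1.** If $\Gamma$ is the eigenspace decomposition of $\operatorname{ad}x$, then $\operatorname{ad}x$ acts on $\mathfrak g_j$ by the scalar $j$, so $(*)$ holds with $h=x$. If $\Gamma$ is not inner, $(*)$ holds by Lemma 3 below. In both cases Theorem 2 gives $\ker\mu=0$. ∎

**Example.** For $\mathfrak{sl}_2$, with $y$ spanning $\mathfrak g_{-1}$ and $v$ spanning $\mathfrak g_0$, suitably normalized, the W-algebra is generated by
$$J^y+\tfrac14:\!J^vJ^v\!:+\tfrac{k+1}{2}\,\partial J^v$$
(see [BT, (3.4)]). The three terms have degrees $1$, $4$ and $2$. The Miura map deletes the first term and keeps the leading term $\frac14J^v[0]^2$, at every level.

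## 4. Non-inner gradings

This section is needed only if one allows gradings beyond those of [KRW, KW]. The construction in Section 2 is unchanged for them, since it uses the grading but not the element $x$.

**Lemma 3.** *Let $\mathfrak g$ be simple, with a nondegenerate even supersymmetric invariant form. Every $\frac12\mathbb Z$-grading with $(\mathfrak g_i|\mathfrak g_j)=0$ for $i+j\ne0$ satisfies $(*)$.*

**Proof.** Let $D$ act on $\mathfrak g_j$ by $j$. It is an even semisimple derivation, and it is skew for the form.

Suppose first that $\mathfrak g=\mathfrak{psl}(n|n)$ with $n\ge2$. The even part $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$ is semisimple, so $D$ acts on it as the adjoint action of a semisimple element. Hence $\mathfrak g_0$ contains a Cartan subalgebra $\mathfrak t$ of the even part. The odd part is the sum of $\mathbb C^n\boxtimes(\mathbb C^n)^*$ and its dual, and has no zero $\mathfrak t$-weight. A generic $h\in\mathfrak t$ therefore has centralizer $\mathfrak t\subset\mathfrak g_0$, which gives $(*)$.

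In all other cases we show that $D$ is inner. We use Kac's description of the simple Lie superalgebras and their derivations [K, Theorem 5 and Proposition 5.1.2]. Apart from $\mathfrak{psl}(n|n)$, even outer derivations occur only for $P(n)$ with $n\ge2$, $S(n)$ with $n\ge4$, and $H(n)$ with $n\ge5$. For these algebras, $\operatorname{Der}\mathfrak g$ is spanned by the inner derivations, the degree operator $z$ of the standard $\mathbb Z$-grading and, for $H(n)$, one further derivation of positive degree.

Thus a maximal torus of $\operatorname{Aut}\mathfrak g$ has Lie algebra spanned by $z$ and inner derivations. After conjugating $D$ and transporting the form, we may assume that $D=\operatorname{ad}x+cz$ with $c\in\mathbb C$. Both $D$ and $\operatorname{ad}x$ are skew, so $cz$ is skew.

If $c\ne0$, the eigenvalues $m$ and $-m$ of $z$ must have equal multiplicities for every $m$. This fails for $P(n)$, where the eigenspaces for $\pm1$ have dimensions $\binom{n+2}{2}$ and $\binom{n+1}{2}$. It fails for $S(n)$ and $H(n)$, where $2$ is an eigenvalue and $-2$ is not. Hence $c=0$, and $(*)$ holds with $h=x$. ∎
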